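# The Chan–Vasseur criterion and the harmonic series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Vasseur proved that a Leray–Hopf solution of the three-dimensional Navier–Stokes equations is smooth if $|u|^5/\log(1+|u|)$ is integrable in space-time. We prove this from Leray's local theory and one inequality for the heat kernel. If the solution blows up, that inequality forces the space-time set $\{\lambda<|u|\le 2\lambda\}$ to have measure at least $c\lambda^{-5}$ for every large $\lambda$. The theorem then follows from $\sum 1/k=\infty$.

## 1. Introduction

Consider the Navier–Stokes equations on $(0,\infty)\times\mathbb R^3$:
$$
\partial_tu-\Delta u+\operatorname{div}(u\otimes u)+\nabla P=0,\qquad \operatorname{div}u=0 .
$$
A *Leray–Hopf solution* is a distributional solution $u\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;\dot H^1)$ that is weakly continuous in $L^2$ and satisfies
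$$
\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,ds\le\|u(0)\|_2^2\qquad(t\ge0).
$$
We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^3)$ and $|E|$ for the Lebesgue measure of a set $E$.

**Theorem 1 (Chan–Vasseur [3]).** *Let $u$ be a Leray–Hopf solution such that*
$$
\int_0^\infty\!\!\int_{\mathbb R^3}\frac{|u|^5}{\log(1+|u|)}\,dx\,dt<\infty ,\tag{1}
$$
*where the integrand is $0$ at points with $u=0$. Then $u\in C^\infty((0,\infty)\times\mathbb R^3)$.*

### Previous proofs

Without the logarithm, (1) is the case $p=q=5$ of the Ladyzhenskaya–Prodi–Serrin condition $u\in L^p_tL^q_x$, $2/p+3/q=1$. Montgomery-Smith [8] obtained a logarithmic improvement of that condition in the time variable. Theorem 1 has been proved in the following ways.

* **Chan and Vasseur [3]** use a De Giorgi iteration, Calderón–Zygmund estimates for the pressure and a rescaling to bound $\|u(t)\|_\infty$ in terms of $\iint|u|^6$. They finish with a logarithmic Gronwall argument.

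* **Zhou and Lei [12]** gave the simplest earlier proof that I know. It yields regularity under the more general condition $\int\|u\|_q^p/\log(e+\|u\|_\infty)\,dt<\infty$, with $2/p+3/q=1$ and $q>3$. They differentiate the equation twice and derive an $H^2$ energy inequality. They bound its nonlinear term by the Hölder, Gagliardo–Nirenberg and Young inequalities. They then control $\|u\|_\infty$ by the energy law and Sobolev embedding, and apply a logarithmic Gronwall argument.

* **Bjorland and Vasseur [2]** replace $L^q$ by weak $L^q$ in the Zhou–Lei condition, for $p,q\in(3,\infty)$ and for solutions satisfying the local energy inequality. They use De Giorgi's method and a logarithmic Gronwall argument.

### What is new

The contribution of this paper is the proof in Section 3. Each proof above derives an a priori estimate for a subcritical norm and then integrates a differential inequality. Here both steps are replaced by inequality (5), which uses only the positivity, total mass and maximum of the heat kernel.

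Beyond the classical local theory, on which the earlier proofs also rely, the argument uses no energy estimate, no derivative of $u$, no Sobolev or interpolation inequality, no iteration and no Gronwall lemma. It does not assume the $L^5$ criterion.

Section 4, which is not needed for Theorem 1, shows that the same lemma gives the criteria of [12] and [2]. It also gives a criterion involving only an arbitrarily sparse sequence of velocity levels, which I have not seen stated elsewhere.

### Ideas from other work

The principle that the maximum velocity cannot grow when the region of high velocity is too thin comes from Grujić [5]. Albritton and Bradshaw [1] proved a version of it using the heat kernel and Duhamel's formula, and (5) is a crude form of their argument. Looking at the first time a norm reaches a given level is a standard device in blow-up analysis. Summing lower bounds over disjoint scales appears, for example, in Tao [11].

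The observation made here is that this principle, applied on a whole time window before each first hitting time, produces exactly the space-time measure that contradicts (1).

## 2. The classical local theory

Let $G_\tau(x)=(4\pi\tau)^{-3/2}e^{-|x|^2/(4\tau)}$ be the heat kernel, and let $\mathbb P$ be the projection onto divergence-free fields. Call a solution *strong* on a time interval $I$ if it is smooth, belongs to $C(I;L^2\cap L^\infty)$, and satisfies Duhamel's formula
$$
u(t)=G_\tau*u(t-\tau)-\int_0^\tau e^{\sigma\Delta}\mathbb P\operatorname{div}(u\otimes u)(t-\sigma)\,d\sigma
$$
whenever $\tau>0$ and $[t-\tau,t]\subset I$. We use three standard facts.

**(A) Local existence and weak–strong uniqueness** (Leray [6]; see [9, §§3–4] and [10]). *If $u$ is a Leray–Hopf solution with $u(0)\in H^1$, then there is $T\in(0,\infty]$ such that $u$ is strong on $(0,T)$, and either $T=\infty$ or $\|u(t)\|_\infty\to\infty$ as $t\uparrow T$.*

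**(B) The Duhamel bound** ([6]; see [9, §§1.2, 3]). *There is an absolute constant $A>0$ such that every strong solution satisfies*
$$
\|u(t)-G_\tau*u(t-\tau)\|_\infty\le A\sqrt\tau\,\sup_{t-\tau\le s\le t}\|u(s)\|_\infty^2 .\tag{2}
$$

This is the estimate behind Leray's local existence proof, and it is elementary. The symbol of $e^{\sigma\Delta}\mathbb P$ is $\delta_{ij}e^{-\sigma|\xi|^2}-\xi_i\xi_j\int_\sigma^\infty e^{-r|\xi|^2}dr$. Hence $e^{\sigma\Delta}\mathbb P\operatorname{div}$ has the kernel
$$
\delta_{ij}\partial_kG_\sigma+\int_\sigma^\infty\partial_i\partial_j\partial_kG_r\,dr .
$$
Since $\|\nabla^mG_r\|_1=C_mr^{-m/2}$, this kernel has $L^1$ norm at most $C\sigma^{-1/2}$. Integrating over $0<\sigma<\tau$ gives (2).

**(C) Restarting** (Lions [7]; see also [4]). *A Leray–Hopf solution in $L^4((0,\infty)\times\mathbb R^3)$ satisfies the energy equality. In particular, $u(t_0+\cdot)$ is a Leray–Hopf solution for every $t_0>0$.*

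Fact (C) serves only to cover the weaker of the two usual definitions of a Leray–Hopf solution. It can be dropped if, as in Leray's paper, the energy inequality is required from almost every initial time.

## 3. The proof

For $\lambda>0$ put
$$
E_\lambda(s)=\{x\in\mathbb R^3:\lambda<|u(s,x)|\le2\lambda\}.
$$

**Lemma 2.** *Let $u$ be strong on $[a,T)$, with $T<\infty$ and $\|u(t)\|_\infty\to\infty$ as $t\uparrow T$. Then, for all sufficiently large $\lambda$,*
$$
\int_a^T|E_\lambda(s)|\,ds\ \ge\ c\,\lambda^{-5},\qquad c=\tfrac25(8A)^{-5}.\tag{3}
$$

*Proof.* For $\lambda>\|u(a)\|_\infty$, let $t$ be the first time in $[a,T)$ at which $\|u(t)\|_\infty=2\lambda$, and let $h=(8A\lambda)^{-2}$. As $\lambda\to\infty$ we have $t\to T$ and $h\to0$, so $t-h>a$ for large $\lambda$.

Let $0<\tau\le h$. Since $|u|\le2\lambda$ up to time $t$, the right side of (2) is at most $A\sqrt h\,(2\lambda)^2=\lambda/2$. For the same reason,
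$$
|u(t-\tau)|\le\lambda+\lambda\,\mathbf 1_{E_\lambda(t-\tau)}.\tag{4}
$$
The kernel $G_\tau$ is positive, has integral $1$, and is at most $\frac12\tau^{-3/2}$. Therefore (2) and (4) give
$$
2\lambda=\|u(t)\|_\infty\ \le\ \lambda+\frac\lambda2\,\tau^{-3/2}\,|E_\lambda(t-\tau)|+\frac\lambda2 .\tag{5}
$$
That is,
$$
|E_\lambda(t-\tau)|\ge\tau^{3/2}\qquad(0<\tau\le h).\tag{6}
$$
Integrating in $\tau$ gives the lower bound $\frac25h^{5/2}=c\lambda^{-5}$. $\qquad\blacksquare$

*Proof of Theorem 1.* Since $\log(1+r)\le r$, condition (1) gives $u\in L^4((0,\infty)\times\mathbb R^3)$. Take any $t_0>0$ with $u(t_0)\in H^1$; almost every $t_0$ qualifies. By (C) and (A), $u$ is strong on an interval $(t_0,T)$, and either $T=\infty$ or $\|u(t)\|_\infty\to\infty$ as $t\uparrow T$.

Suppose $T<\infty$, and apply Lemma 2 with any $a\in(t_0,T)$. The space-time sets $\{2^k<|u|\le2^{k+1}\}$ are disjoint. For all $k$ from some $k_0\ge0$ onward, the $k$-th set has measure at least $c\,2^{-5k}$. On that set, $|u|^5\ge2^{5k}$ and $\log(1+|u|)\le k+2$. Hence
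$$
\int_0^\infty\!\!\int_{\mathbb R^3}\frac{|u|^5}{\log(1+|u|)}\,dx\,dt\ \ge\ \sum_{k\ge k_0}\frac{c}{k+2}=\infty ,
$$
contradicting (1).

So $T=\infty$, and $u$ is smooth on $(t_0,\infty)\times\mathbb R^3$. Since $t_0$ can be taken arbitrarily small, the theorem follows. $\qquad\blacksquare$

## 4. Further consequences of the lemma

Write $\|f\|_{q,\infty}=\sup_{\alpha>0}\alpha\,|\{|f|>\alpha\}|^{1/q}$ for $q<\infty$, and $\|f\|_{\infty,\infty}=\|f\|_\infty$. Thus $\|f\|_{q,\infty}\le\|f\|_q$.

**Proposition 3.** *Under the hypotheses of Lemma 2, the following statements hold.*

*(i) With the absolute constant $c$ of (3),*
$$
\liminf_{\lambda\to\infty}\ \lambda^5\,\big|\{(s,x)\in(a,T)\times\mathbb R^3:\lambda<|u(s,x)|\le2\lambda\}\big|\ \ge\ c .
$$

*(ii) Let $g:[0,\infty)\to(0,\infty)$ be nondecreasing with $\sum_{k\ge0}1/g(2^k)=\infty$. Let $3<q\le\infty$ and $2/p+3/q=1$. Then*
$$
\int_a^T\frac{\|u(s)\|_{q,\infty}^p}{g(\|u(s)\|_\infty)}\,ds=\infty .
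$$

*Proof.* Part (i) is (3), by Fubini's theorem.

For (ii), let $I_\lambda=[t-h,t)$, with $t$ and $h$ as in the proof of Lemma 2. By (6) and the choice of $t$,
$$
\lambda<\|u(s)\|_\infty\le2\lambda\qquad(s\in I_\lambda).
$$
So the intervals $I_{2^k}$, defined for all $k$ from some $k_0$ onward, are disjoint.

Inequality (6) also gives $\|u(t-\tau)\|_{q,\infty}\ge\lambda\,\tau^{3/(2q)}$ for $0<\tau\le h$. Since $3p/(2q)=p/2-1$,
$$
\int_{I_\lambda}\|u(s)\|_{q,\infty}^p\,ds\ \ge\ \lambda^p\int_0^h\tau^{p/2-1}\,d\tau=\frac2p\,(8A)^{-p}.
$$
The integral in (ii) is therefore at least
$$
\frac2p\,(8A)^{-p}\sum_{k\ge k_0}\frac1{g(2^{k+1})}=\infty .\qquad\blacksquare
$$

By (A), each part gives a regularity criterion for Leray–Hopf solutions that satisfy the energy inequality from almost every initial time.

With $g(r)=\log(e+r)$, part (ii) recovers the criteria of Zhou–Lei [12] and Bjorland–Vasseur [2], the latter in the whole range $3<q\le\infty$.

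Part (i) shows that such a solution is smooth as soon as
$$
\big|\{(t,x):\lambda_j<|u(t,x)|\le2\lambda_j\}\big|\le\tfrac c2\,\lambda_j^{-5}
$$
along one sequence $\lambda_j\to\infty$, however sparse. No condition is needed at the other levels.
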